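\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\WS}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\BoxR}{\operatorname{Box}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Optimal Reliable Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any $n$ points in $\R^d$, or in a metric of doubling dimension $d$, have a $\vt$-reliable $(1+\eps)$-spanner with
\[
  2^{O(d)}\,\eps^{-d}\,\vt^{-1}\log(2/\vt)\; n\log n
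\]
edges. That is, whichever $k$ vertices fail, all but $(1+\vt)k$ of the points remain pairwise connected by $(1+\eps)$-paths. This answers the question of Buchin, Har-Peled and Ol\'ah, whose spanner has $O(\eps^{-O(d)}\vt^{-6}n\log n(\log\log n)^6)$ edges, of whether $O(n\log n)$ edges suffice.

For doubling metrics the bound is tight in $n$, $\vt$ and $\eps$ simultaneously. In $\R^d$ it is tight in $n$ and $\vt$, and for $d\ge2$ the exponent of $1/\eps$ cannot be lowered by more than $\min(3/4,\,6/(d-1))$. In particular, the exponent $d-1$ of ordinary and fault tolerant spanners is not attainable.
\end{abstract}

\section{Introduction}

\paragraph{Spanners.}
Let $P$ be a set of $n$ points in a metric space, and write $|pq|$ for the distance between $p$ and $q$. In a graph on $P$, the edge $pq$ has length $|pq|$. A \emph{$t$-path} from $p$ to $q$ is a path of length at most $t|pq|$, and a \emph{$t$-spanner} is a graph in which every pair of points has one. In $\R^d$, a $(1+\eps)$-spanner can be built with $O_d(\eps^{-(d-1)}n)$ edges, and this is optimal \cite{LS19}. To tolerate any $r$ vertex failures, $r$ times as many edges suffice \cite{Luk99}.

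\paragraph{Reliability.}
A sparse graph cannot serve every survivor of a massive failure. Bose, Dujmovi\'c, Morin and Smid \cite{BDMS13} therefore proposed giving up on a few survivors, whose number is bounded in terms of the size of the failure. In a \emph{$\vt$-reliable} spanner \cite{BHO20}, the failure of any $k$ vertices costs at most $\vt k$ further vertices. For constant $\vt$ and $t$, this requires $\Omega(n\log n)$ edges, already on the line \cite{BDMS13}.

\paragraph{Previous constructions.}
Buchin, Har-Peled and Ol\'ah \cite{BHO20} built an exact reliable spanner on the line with $O(\vt^{-6}n\log n)$ edges. They also report an independent one-dimensional construction, by Bose et al., with a better dependence on $\vt$. Using locality-sensitive orderings \cite{CHJ20}, they obtained in $\R^d$ a $\vt$-reliable $(1+\eps)$-spanner with
\[
  O\bigl(\eps^{-7d}\log^7(1/\eps)\cdot\vt^{-6}\,n\log n\,(\log\log n)^6\bigr)
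\]
edges. They achieved $O(n\log n)$ edges for point sets of polynomial spread, and asked whether this is possible in general. Bose, Carmi, Dujmovi\'c and Morin \cite{BCDM18} independently obtained $O(n\log^2n\log\log n)$ edges. Filtser and Le \cite{FL22} extended the result of \cite{BHO20} to doubling metrics, with $\eps^{-O(d)}\vt^{-6}n\log n(\log\log n)^6$ edges. To our knowledge these are the best bounds to date.

Sparser graphs exist if the failures are oblivious to the random choices of the construction \cite{BHO22,FL22}. Here, one graph must withstand every failure set.

\subsection{Our results}

Throughout, let $D(\vt)=\vt^{-1}\log(2/\vt)$.

\begin{enumerate}[label=(\Alph*)]
\item \textbf{An optimal reliable spanner.} For $\eps,\vt\in(0,1)$, any $n$ points in $\R^d$, or in a metric of doubling dimension $d$, have a $\vt$-reliable $(1+\eps)$-spanner with $2^{O(d)}\eps^{-d}D(\vt)\,n\log n$ edges. See Theorem~\ref{thm:main}.

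\item \textbf{A matching lower bound.} There are metrics of doubling dimension $d$ that require $\Omega(d^{-1}\eps^{-d}D(\vt)\,n\log n)$ edges, for $n\ge(2/(\eps\vt))^{4d}$. See Theorem~\ref{thm:lb}.

\item \textbf{The line.} In one dimension the optimal size is $\Theta(D(\vt)\,n\log n)$, for $n\ge(2/\vt)^4$. The upper bound holds for exact spanners and the lower bound even for $2$-spanners. See Theorems~\ref{thm:line} and~\ref{thm:lb}. Thus the dependence on $n$ and $\vt$ in (A) is optimal in every $\R^d$.

\item \textbf{The dependence on $\eps$ in $\R^d$.} One might expect the exponent $d$ in (A) to drop to $d-1$ in Euclidean space. It does not. For $d\ge2$, no bound of the form $O(\eps^{-a}D(\vt)\,n\log n)$ holds with $a<d-\min(3/4,\,6/(d-1))$. See Theorem~\ref{thm:euclid}. We do not determine the exact Euclidean exponent.
\end{enumerate}

\paragraph{Windows and pairs.}
The $\log\log n$ factors in \cite{BHO20} arise because a path is repaired in $\log\log n$ rounds, each of which enlarges the set of abandoned points. We need a constant number of such enlargements, thanks to two ingredients.

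The first is a way to travel inside a cluster. We list the points with the largest subcluster always first, and attach the other subclusters to a \emph{window} at the end of the cluster. Its size is chosen so that each doubling of the window reaches one level deeper into the hierarchy. The edge lengths along a path then decay geometrically, whatever the spread.

The second connects well-separated pairs of clusters by random edges, paid for by the smaller side. A single union bound over all the pairs shows that the losses at different scales do not accumulate.

\paragraph{Borrowed ideas.}
The shadow, and the use of expanders on intervals of doubling length, are from \cite{BHO20}. The plan of first spreading through the clusters of a tree, and then crossing well-separated pairs at the expense of the smaller side, is from \cite{BCDM18}. Lemma~\ref{lem:count} is a variant of a bound of Callahan \cite{Cal95}. Lemmas~\ref{lem:exp} and~\ref{lem:hole} are the standard bounds for dispersers \cite{RT00}. The lower bound (D) starts from Pohoata's number-field construction for the minimal distance problem \cite{Poh26}, which builds on work of Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ26}.

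\section{Preliminaries}

\subsection{Problem definition and notation}

We assume $n\ge2$, and $\log$ is in base two. Except in Section~\ref{sec:euclid}, all hidden constants are absolute.

\begin{definition}
A graph $G$ on $P$ is a \emph{$\vt$-reliable $t$-spanner} if for every $B\subseteq P$ there is a set $B^+\supseteq B$, with $|B^+|\le(1+\vt)|B|$, such that $G\setminus B$ contains a $t$-path between any two points of $P\setminus B^+$. The points outside $B$ are the \emph{survivors}.
\end{definition}

For $d\ge1$, we say that $P$ has \emph{dimension at most $d$} if, for all $R\ge r>0$, a subset of $P$ that lies in a ball of radius $R$, and has pairwise distances larger than $r$, has at most $(4R/r)^d$ points. This holds in $\R^d$, under any norm, by comparing volumes. It also holds for doubling dimension $d$, that is, when every ball is covered by $2^d$ balls of half the radius: apply this covering $\ceil{\log(2R/r)}$ times.

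\subsection{Expanders}

Two vertex sets \emph{touch} if they share a vertex or are joined by an edge.

\begin{lemma}\label{lem:exp}
Let $L,R$ be nonempty sets, possibly overlapping, and let $\gamma\in(0,1/2]$. There is a graph with $O(D(\gamma)(|L|+|R|))$ edges in which every $X\subseteq L$ with $|X|\ge\gamma|L|$ touches every $Y\subseteq R$ with $|Y|\ge\gamma|R|$.
\end{lemma}

\begin{proof}
Pick $m>\gamma^{-1}\ln(e/\gamma)(|L|+|R|)$ independent uniform pairs from $L\times R$ as edges, discarding loops. It suffices to consider sets of sizes $x=\ceil{\gamma|L|}$ and $y=\ceil{\gamma|R|}$. There are at most $(e/\gamma)^{x+y}$ choices of $(X,Y)$. Each $X\times Y$ is missed with probability at most $\exp(-mxy/(|L||R|))<(e/\gamma)^{-(x+y)}$.
\end{proof}

In particular, such a set $X$ touches all but at most $\gamma|R|$ of the points of $R$.

\section{Building reliable spanners in one dimension}

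In this section $P$ is linearly ordered, an \emph{interval} is a set of consecutive points, and $\alpha\in(0,1/4]$.

\subsection{The shadow}

\begin{definition}
The \emph{shadow} $\Sh(B)$ of $B\subseteq P$ is the union of all intervals $I$ with $|I\setminus B|<\alpha|I|$. Note that $B\subseteq\Sh(B)$.
\end{definition}

\begin{lemma}\label{lem:shadow}
$|\Sh(B)|\le(1+4\alpha)|B|$.
\end{lemma}

\begin{proof}
Take a minimal family of such intervals that covers $\Sh(B)$. No point lies in three of them, and each satisfies $|I\setminus B|\le2\alpha|I\cap B|$. Summing gives $|\Sh(B)\setminus B|\le4\alpha|B|$.
\end{proof}

\subsection{Constructing the graph $H_\gamma$}

For $k=0,\dots,\ceil{\log n}$, cut $P$ into blocks of $2^k$ consecutive points, the last one possibly shorter. For each set $J$ that is a block or a union of two adjacent blocks, build the graph of Lemma~\ref{lem:exp} with $L=R=J$ and parameter $\gamma/4$. The union $H_\gamma$ of these graphs has $O(D(\gamma)\,n\log n)$ edges. Every interval $I$ lies in some such $J$ with $|J|\le4|I|$. Hence:
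\begin{equation}\label{eq:H}
\text{for any interval $I$, any two subsets of $I$ of size at least $\gamma|I|$ touch in $H_\gamma$.}
\end{equation}

\subsection{Analysis}

A \emph{doubling sequence} is a chain of intervals $W_0\subset\dots\subset W_k$ in which each interval is twice as large as the previous one, except that the last may be less than twice as large. Its \emph{rings} are $W_0,\,W_1\setminus W_0,\dots,W_k\setminus W_{k-1}$, numbered from $0$. A path is \emph{climbing} if the ring numbers of its vertices strictly increase.

\begin{lemma}\label{lem:climb}
Let $\gamma\le\alpha/8$, and let $W_0\subset\dots\subset W_k$ be a doubling sequence with $W_0\not\subseteq\Sh(B)$. Let $Q\subseteq W_0\setminus B$ contain all but at most $\gamma|W_0|$ of the survivors in $W_0$. Then all but at most $3\gamma|W_k|$ of the survivors in $W_k$ are reachable from $Q$ by climbing paths in $H_\gamma\setminus B$.
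\end{lemma}

\begin{proof}
Let $Q_j$ be the set of survivors in $W_j$ that are reachable in this way. We show by induction that $Q_j$ misses at most $\gamma\sum_{i\le j}|W_i|\le3\gamma|W_j|$ survivors of $W_j$. For $j=0$ this is the assumption.

The interval $W_{j-1}$ contains a point outside the shadow, so it has at least $\alpha|W_{j-1}|$ survivors. Thus $|Q_{j-1}|\ge(\alpha-3\gamma)|W_{j-1}|\ge\gamma|W_j|$. By \eqref{eq:H}, all but at most $\gamma|W_j|$ points of ring $j$ have a neighbor in $Q_{j-1}$, which completes the step.
\end{proof}

\begin{theorem}\label{thm:line}
For $\vt\in(0,1)$, any $n$ points on the line have a $\vt$-reliable $1$-spanner with $O(D(\vt)\,n\log n)$ edges.
\end{theorem}

\begin{proof}
Take $H_\gamma$ with $\alpha=\vt/4$ and $\gamma=\alpha/8$, and let $B^+=\Sh(B)$. Its size is bounded by Lemma~\ref{lem:shadow}. Let $p<q$ be outside $B^+$, and let $I$ be the interval from $p$ to $q$. Apply Lemma~\ref{lem:climb} to a doubling sequence of prefixes of $I$, with $Q=W_0=\{p\}$. Then $p$ has monotone paths to all but $3\gamma|I|$ survivors of $I$, and symmetrically so does $q$. As $I$ has at least $\alpha|I|>6\gamma|I|$ survivors, one of them is reached from both ends.
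\end{proof}

\section{Traveling inside clusters}\label{sec:tree}

A \emph{cluster tree} of degree $\Delta$ is a rooted tree whose leaves are the points of $P$, and whose internal nodes have between $2$ and $\Delta$ children. The \emph{cluster} $P_u$ is the set of leaves below $u$. Each node has a label $\delta(u)\ge\operatorname{diam}(P_u)$. Leaves have label $0$, and $\delta(v)\le\delta(u)/2$ whenever $v$ is a child of $u$.

\subsection{The construction}

At each internal node, call one child with the largest cluster \emph{heavy}, and the others \emph{light}. Order $P$ by a depth-first traversal that always visits the heavy child first. Every cluster is then an interval, and the cluster of the heavy child is a prefix of it. Shadows are taken in this order, with a parameter $\alpha\in(0,1/4]$. Let $\gamma=\alpha/(8\Delta)$.

For an internal node $u$, let $a(u)$ be the total size of the clusters of its light children. For a leaf, let $a(u)=0$. Let $u_0=u$, and let $u_{t+1}$ be the heavy child of $u_t$ (or $u_t$ itself, if it is a leaf). For internal $u$, define
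\[
  w(u)=\Bigl\lceil\sum_{t\ge0}2^{-t}a(u_t)\Bigr\rceil .
\]
The \emph{window} $W_j(u)$ consists of the last $\min(2^jw(u),|P_u|)$ points of $P_u$. Since $|P_u\setminus P_{u_{j+1}}|=\sum_{t\le j}a(u_t)\le2^jw(u)$, we have
\begin{equation}\label{eq:window}
  P_u\setminus W_j(u)\subseteq P_{u_{j+1}}\qquad\text{for all } j\ge0.
\end{equation}
In particular, $W_0(u)$ contains the clusters of all light children of $u$.

The graph $G_T$ consists of $H_\gamma$ and, for every light child $v$ of every node $u$, the graph of Lemma~\ref{lem:exp} with $L=P_v$, $R=W_0(u)$ and parameter $\gamma$.

\subsection{Analysis}

\begin{lemma}\label{lem:treesize}
The graph $G_T$ has $O(\Delta^3D(\alpha)\,n\log n)$ edges.
\end{lemma}

\begin{proof}
A light child has at most half of the points of its parent, so $\sum_ua(u)\le n\log n$. For each $t$, an internal node equals $u_t$ for at most one $u$. Hence $\sum_uw(u)\le n+2\sum_ua(u)=O(n\log n)$. The light children of $u$ contribute $O(\Delta D(\gamma)w(u))$ edges, and $D(\gamma)=O(\Delta^2D(\alpha))$.
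\end{proof}

\begin{lemma}\label{lem:tree}
For any $B\subseteq P$, any node $u$, and any $p,p'\in P_u\setminus\Sh(B)$, the graph $G_T\setminus B$ contains a path from $p$ to $p'$ of length at most $12\delta(u)$.
\end{lemma}

\begin{proof}
For an ancestor $u$ of $p$, let $R(u)$ be the set of survivors in $P_u$ at distance at most $6\delta(u)$ from $p$ in $G_T\setminus B$. We claim that $R(u)$ misses at most $3\gamma|P_u|$ survivors of $P_u$. The lemma follows: $P_u$ has at least $\alpha|P_u|>6\gamma|P_u|$ survivors, so the sets for $p$ and for $p'$ intersect.

The claim is trivial at the leaf $p$. Suppose it holds for a child $v$ of $u$ with $p\in P_v$. As $p\notin\Sh(B)$,
\[
  |R(v)|\ge(\alpha-3\gamma)|P_v|\ge\Delta\gamma|P_v| .
\]
Every survivor in $P_u$ that touches $R(v)$ is at distance at most $6\delta(v)+\delta(u)\le4\delta(u)$ from $p$ in $G_T\setminus B$.

If $v$ is heavy, then $|R(v)|\ge\gamma|P_u|$. By \eqref{eq:H}, all but $\gamma|P_u|$ points of $P_u$ touch $R(v)$, and we are done.

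If $v$ is light, let $Q$ be the set of survivors in $W_0(u)$ that touch $R(v)$. By the expander between $P_v$ and $W_0(u)$, the set $Q$ misses at most $\gamma|W_0(u)|$ survivors of $W_0(u)$. The windows of $u$ form a doubling sequence that ends with $P_u$, and $p\in W_0(u)$. By Lemma~\ref{lem:climb}, all but $3\gamma|P_u|$ survivors of $P_u$ are reachable from $Q$ by climbing paths.

It remains to measure such a path. For each $j$, it has at most one edge from ring $j$ to a later ring. By \eqref{eq:window}, both endpoints of this edge lie in $P_{u_j}$, so its length is at most $2^{-j}\delta(u)$. The path thus has length at most $2\delta(u)$, and its last vertex is in $R(u)$.
\end{proof}

\section{Building a reliable spanner in bounded dimension}

\subsection{Connecting pairs of clusters}

Let $\WS$ be any set of ordered pairs $(X,Y)$ of disjoint clusters of a cluster tree, and let $\alpha\in(0,1/4]$. For each $(X,Y)\in\WS$ and each $x\in X$, perform
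\[
  k(X)=\ceil{\frac{16}{\alpha}\Bigl(\ln\frac1\alpha+\frac{\ln n}{\ceil{\alpha|X|}}\Bigr)}
\]
independent \emph{trials}. A trial \emph{hits} a uniformly random point of $Y$, and joins it to $x$. Let $G_\WS$ be the resulting graph. The number of edges contributed by $(X,Y)$ is
\begin{equation}\label{eq:cost}
  O\bigl(|X|\,D(\alpha)+\alpha^{-1}\min(|X|,\alpha^{-1})\log n\bigr),
\end{equation}
regardless of the size of $Y$.

\begin{definition}
A pair $(X,Y)\in\WS$ is \emph{cut} by $Z\subseteq P$ if $|X\setminus Z|\ge\alpha|X|$, $|Y\setminus Z|\ge\alpha|Y|$, and no edge of $G_\WS$ joins $X\setminus Z$ to $Y\setminus Z$. Let $\mathcal{C}(Z)$ be the union of the sets $X\setminus Z$ over all pairs cut by $Z$.
\end{definition}

\begin{lemma}\label{lem:pairs}
With probability at least $1-1/n$, we have $|\mathcal{C}(Z)|\le2\alpha|Z|$ for all $Z\subseteq P$.
\end{lemma}

\begin{proof}
The union bound will range over sets of harmed points, and not over $Z$. A \emph{selection} consists of $r\ge1$ pairs $(X_i,Y_i)\in\WS$, with the $X_i$ pairwise disjoint, and subsets $U_i\subseteq X_i$ with $|U_i|\ge\alpha|X_i|$. Put
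\[
  u=\sum_i|U_i|\ \ge r\qquad\text{and}\qquad h=u\ln(1/\alpha)+r\ln n\ \ge u .
\]
There are at most $4n^2\le n^4$ pairs, and $\sum_i|X_i|\le u/\alpha$. So the number of selections with given $r$ and $u$ is at most $n^{4r}(e/\alpha)^u\le e^{4h}$.

Fix a selection. Consider the trials made by the points of $U_i$ for the pair $(X_i,Y_i)$, over all $i$. Their number is $m=\sum_i|U_i|k(X_i)\ge16h/\alpha$. Let $H$ be the set of points they hit, and let $V=\bigcup_iY_i$. We define two bad events.
\begin{enumerate}[label=(\Roman*)]
\item $|H|<u/\alpha$, and $|H\cap Y_i|\le|Y_i|/2$ for all $i$.
\item $|V|\le2u/\alpha$, and $|Y_i\setminus H|\ge\alpha|Y_i|$ for all $i$.
\end{enumerate}

\emph{Event (I).} Expose the trials one at a time. Call a trial a success if it hits a new point, or if more than half of its set $Y_i$ was hit before. Given the past, each trial succeeds with probability at least $1/2$. Under (I), the number of successes is $|H|<u/\alpha\le m/4$. By Hoeffding's inequality, (I) has probability at most $e^{-m/8}\le e^{-8h}$.

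\emph{Event (II).} We extract a small witness. Process the distinct sets $Y_i$ by increasing size, starting with $A=\varnothing$. For each, add points of $Y_i\setminus H$ to $A$ only as long as $|A\cap Y_i|<\alpha|Y_i|$. Any two clusters are nested or disjoint. So, by induction, just after $Y_i$ is processed, $|A\cap Y_i|$ is at most $\alpha|Y_i|$ plus the number of sets $Y_j$ contained in $Y_i$. Indeed, either points were added and $|A\cap Y_i|=\ceil{\alpha|Y_i|}$, or all of $A\cap Y_i$ lies in the maximal sets $Y_j\subsetneq Y_i$, which are disjoint.

At the end, $|A|\le\alpha|V|+r\le3u$. The set $V$ is determined by the selection, and if $|V|\le2u/\alpha$ it has at most $(e/\alpha)^{3u}\le e^{6h}$ subsets of size at most $3u$. A fixed set containing an $\alpha$-fraction of every $Y_i$ is missed by all trials with probability at most $e^{-\alpha m}\le e^{-16h}$. So (II) has probability at most $e^{-10h}$.

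Summing over all selections, some bad event occurs with probability at most
\[
  \sum_{r,u\ge1}2e^{-4h}=2\sum_{r\ge1}n^{-4r}\sum_{u\ge1}\alpha^{4u}<1/n .
\]

Assume that none occurs, and fix $Z$. Call a cut pair \emph{sparse} if $|Y\cap Z|\le|Y|/2$, and \emph{dense} otherwise. If $|\mathcal{C}(Z)|>2\alpha|Z|$, then for one of the two types the union of the sets $X\setminus Z$ has size $u>\alpha|Z|$. Among the pairs of this type, keep one for each inclusion-maximal $X$, and set $U_i=X_i\setminus Z$. This is a selection with parameter $u$. Since its pairs are cut, $H\subseteq Z$.

If the pairs are sparse, then (I) holds, as $|Z|<u/\alpha$. If they are dense, then $V$ is a disjoint union of clusters that are at least half in $Z$. Hence $|V|\le2|Z|<2u/\alpha$, and (II) holds. Both cases contradict the assumption.
\end{proof}

\subsection{The construction}

Let $P$ have dimension at most $d$, let $\eps,\vt\in(0,1)$, and set $\alpha=\vt/12$ and $K=104/\eps$. Scale the metric so that all distances between distinct points are at least $K$.

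\paragraph{The tree.}
We use a standard net-tree (see, e.g., \cite{HM06}). Let $N_0=P$. Let $N_i$ be a maximal subset of $N_{i-1}$ with pairwise distances larger than $2^i$, and stop when one point is left. The nodes of level $i$ are the points of $N_i$. The parent of $x\in N_{i-1}$ is a point of $N_i$ within distance $2^i$, namely $x$ itself if $x\in N_i$. A node of level $i$ is within distance $2^{i+1}$ of all its descendants, so its cluster has diameter at most $2^{i+2}$. It has at most $8^d$ children.

Contract the nodes that have a single child. Label each non-singleton cluster by $2^{i+2}$, where $i$ is the lowest level at which it appears. This gives a cluster tree of degree at most $8^d$. Let $G_T$ be its graph from Section~\ref{sec:tree}.

\paragraph{The pairs.}
Two nodes of level $i$, with clusters $X$ and $Y$, form a \emph{level-$i$ pair} if $K2^i\le|pq|<K2^{i+1}$ for some $p\in X$ and $q\in Y$. Such clusters are disjoint, as $K>4$. Any two distinct points are covered in this way by some pair. Let $\WS$ consist of all these pairs $(X,Y)$, ordered so that $|X|\le|Y|$. Fix a graph $G_\WS$ that satisfies the conclusion of Lemma~\ref{lem:pairs}. The spanner is $G=G_T\cup G_\WS$.

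\subsection{Analysis}

\begin{lemma}\label{lem:count}
For $1\le s\le n$, at most $2(12K)^d\,n/s$ pairs $(X,Y)\in\WS$ have $|X|\ge s$.
\end{lemma}

\begin{proof}
The nodes of the net-tree whose clusters have at least $s$ points form a rooted subtree with at most $n/s$ leaves. Split it into at most $n/s$ disjoint vertical paths. Consider a level-$i$ pair whose nodes lie on the paths $\pi$ and $\pi'$, where the top level $t$ of $\pi$ is at most that of $\pi'$. Both paths have a node at level $t\ge i$. These two points of $N_t$ are at distance at most $K2^{i+1}+2\cdot2^{t+1}\le3K2^t$. Hence, given $\pi$, there are at most $(12K)^d$ choices for $\pi'$.

Suppose that $\pi$ and $\pi'$ carry pairs at two levels $i<i'$. The clusters of the first pair lie in those of the second, so $K2^{i'}<K2^{i+1}+2\cdot2^{i'+2}$. This forces $i'=i+1$. Thus $\pi$ and $\pi'$ carry at most two pairs.
\end{proof}

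\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in $\R^d$, or in a metric of doubling dimension $d$, and let $\eps,\vt\in(0,1)$. The graph $G$ is a $\vt$-reliable $(1+\eps)$-spanner of $P$ with
\[
  2^{O(d)}\,\eps^{-d}\,\vt^{-1}\log(2/\vt)\;n\log n
\]
edges.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:treesize} bounds the size of $G_T$. For $G_\WS$, group the pairs according to $2^j\le|X|<2^{j+1}$. By \eqref{eq:cost} and Lemma~\ref{lem:count}, its size is at most a constant times
\[
  (12K)^d\,n\sum_{0\le j\le\log n}\Bigl(D(\alpha)+\frac{\log n}{\alpha}\min\Bigl(1,\frac1{\alpha2^j}\Bigr)\Bigr)
  =O\bigl((12K)^dD(\alpha)\,n\log n\bigr),
\]
because the minima sum to $O(\log(1/\alpha))$.

Given a failure set $B$, let
\[
  Z=\Sh(B)\qquad\text{and}\qquad B^+=\Sh(Z)\cup\mathcal{C}(Z).
\]
By Lemmas~\ref{lem:shadow} and~\ref{lem:pairs}, $|B^+|\le(1+6\alpha)(1+4\alpha)|B|\le(1+\vt)|B|$.

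Take distinct $p,q\notin B^+$. Let $i$ satisfy $K2^i\le|pq|<K2^{i+1}$, and let $(X,Y)$ be the level-$i$ pair covering them, say with $p\in X$ and $q\in Y$. Both $X$ and $Y$ are intervals that contain a point outside $\Sh(Z)$. Hence each has at least an $\alpha$-fraction of its points outside $Z$. Since $p\in X\setminus Z$ and $p\notin\mathcal{C}(Z)$, the pair is not cut by $Z$. So $G$ has an edge $p'q'$ with $p'\in X\setminus Z$ and $q'\in Y\setminus Z$.

All four of $p,p',q,q'$ are outside $\Sh(B)$. By Lemma~\ref{lem:tree}, the graph $G\setminus B$ joins $p$ to $p'$, and $q'$ to $q$, by paths of length at most $12\cdot2^{i+2}$ each. Also $|p'q'|\le|pq|+2\cdot2^{i+2}$. The total length is at most $|pq|+104\cdot2^i\le(1+\eps)|pq|$.
\end{proof}

\section{Lower bounds}

A bipartite graph with too few edges has two large sets that do not touch.

\begin{lemma}\label{lem:hole}
Let $\rho\le1/8$, and let $L,R$ be disjoint sets of size $b\ge\rho^{-2}$, joined by at most $b\ln(1/\rho)/(32\rho)$ edges. Then there are $X\subseteq L$ and $Y\subseteq R$, each of size at least $\rho b$, with no edge between them.
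\end{lemma}

\begin{proof}
At least half of the points of $R$ have at most $g=\ln(1/\rho)/(16\rho)\le b/2$ neighbors in $L$. Let $X\subseteq L$ be a uniformly random set of size $\ceil{\rho b}\le2\rho b$. Each such point has no neighbor in $X$ with probability at least $(1-4\rho)^g\ge e^{-8\rho g}=\sqrt\rho$. So, for some $X$, at least $\sqrt\rho\,b/2\ge\rho b$ points of $R$ have no neighbor in $X$.
\end{proof}

\subsection{The line and doubling metrics}

Call two disjoint sets $L,R\subseteq P$ of equal size \emph{isolated} if, in the complete graph on $P$, every $(1+\eps)$-path from a point of $L$ to a point of $R$ uses an edge between $L$ and $R$.

\begin{lemma}\label{lem:iso}
A $\vt$-reliable $(1+\eps)$-spanner, with $\vt\in(0,1)$, has $\Omega(D(\vt)\,b)$ edges between any two isolated sets of size $b\ge\vt^{-2}$.
\end{lemma}

\begin{proof}
Suppose there are fewer than $b/2$ such edges, and let $B$ be the set of their endpoints in $L$. Then $B^+$ contains $L$ or $R$, so $|B^+|\ge b>2|B|$, which is impossible. This settles the case $\vt>1/24$.

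Otherwise let $\rho=3\vt$. If Lemma~\ref{lem:hole} applied and gave sets $X$ and $Y$, we could take $B=(L\cup R)\setminus(X\cup Y)$. Then $B^+$ would contain $X$ or $Y$, and $|B^+\setminus B|\ge3\vt b>\vt|B|$. So there are more than $b\ln(1/\rho)/(32\rho)$ edges.
\end{proof}

\begin{theorem}\label{thm:lb}
Let $\eps,\vt\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item For every power of two $n\ge(2/\vt)^4$, there are $n$ points on the line on which every $\vt$-reliable $2$-spanner has $\Omega(D(\vt)\,n\log n)$ edges.
\item For every integer $d\ge1$, and every power $n\ge(2/(\eps\vt))^{4d}$ of $2^d$, there is an $n$-point metric of doubling dimension at most $d$ on which every $\vt$-reliable $(1+\eps)$-spanner has $\Omega(d^{-1}\eps^{-d}D(\vt)\,n\log n)$ edges.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $n=2^h$, and let $P$ be the set of numbers $\sum_{j<h}\beta_j4^j$ with $\beta_j\in\{0,1\}$. Fix $j$ and the digits above position $j$, and split the corresponding points into $L$ and $R$ according to $\beta_j$. The set $L\cup R$ has diameter less than $\frac43\cdot4^j$, and it is at distance more than $\frac83\cdot4^j$ from all other points. So $L$ and $R$ are isolated for $2$-paths.

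Each $j$ gives $n/2^{j+1}$ such pairs of sets, of size $2^j$, and no edge serves two pairs. At least $h/2$ values of $j$ have $2^j\ge\vt^{-2}$. Apply Lemma~\ref{lem:iso}.

(ii) Let $k=2^d$, $n=k^h$ and $P=\{1,\dots,k\}^h$. For $p\ne q$, let $|pq|=2^j$, where $j$ is the last coordinate in which they differ. This is an ultrametric. An \emph{$i$-block} is a maximal set of points that agree in all coordinates after the $i$th. It has $k^i$ points. Every ball is a block, and every $i$-block with $i\ge1$ is the union of $k$ blocks of the level below, so the doubling dimension is at most $d$.

Let $\mu=\ceil{\log(1/\eps)}$, and let $L,R$ be $i$-blocks at distance $2^{i+\mu}$. A $(1+\eps)$-path from $L$ to $R$ has an edge of length at least $2^{i+\mu}$. Its other edges have total length at most $\eps2^{i+\mu}<2^{i+1}$, so each of them stays inside an $i$-block. Hence $L$ and $R$ are isolated.

For $i\le h-\mu$, each $i$-block is in $k^\mu-k^{\mu-1}\ge\eps^{-d}/2$ such pairs, and again no edge serves two pairs. At least $h-\log(2/(\eps\vt^2))\ge h/2$ of these values of $i$ have $k^i\ge\vt^{-2}$. By Lemma~\ref{lem:iso}, each of them contributes $\Omega(\eps^{-d}D(\vt)\,n)$ edges.
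\end{proof}

\subsection{The dependence on $\eps$ in $\R^d$}\label{sec:euclid}

Fix $d\ge2$ and $\eta\in(0,1/4)$. Hidden constants may now depend on both. Let
\[
  a=d-\min\Bigl(\frac34,\frac6{d-1}\Bigr)-\eta,\qquad\text{so that } d-1<a<d .
\]
We construct about $\eps^{-a}$ long segments, such that a detour from one of them through an endpoint of another is too long. The adversary then spares only the neighborhoods of the endpoints. Below, $\|\cdot\|$ is the maximum norm.

\subsubsection{Segments that avoid each other's endpoints}

The next lemma adapts the construction of Pohoata \cite{Poh26}, which is the case $m=1$, $\beta=0$. We need more coordinates, and a second endpoint on each line.

\begin{lemma}\label{lem:gadget}
For each $1\le m<d$ there is a constant $A$ with the following property. For every $\delta\in(0,1)$ there is a set $\Gamma$ of $\Omega(\delta^{-m-m/(m+1)+\eta})$ triples $(y,x,s)\in\R\times\R^m\times\R^m$, with $|y|\le1$, $\|x\|\le1$ and $\|s\|\le A$, such that any two distinct triples satisfy
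\begin{equation}\label{eq:dev}
  \bigl\|x'-x-(y'-y)s+\beta(s'-s)\bigr\|\ge\delta\qquad\text{for }\beta\in\{0,5\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a totally real number field, contained in $\R$, of degree $k\ge3/\eta$. For example, take $\mathbb{Q}(\cos(2\pi/p))$ for a large prime $p$. Let $\BoxR(R)$ be the set of its algebraic integers all of whose conjugates lie in $[-R,R]$. We use three standard facts.
\begin{itemize}
\item The ring of integers is a lattice under the $k$ real embeddings, so $|\BoxR(R)|=\Theta(R^k)$ for $R\ge1$.
\item The trace of an algebraic integer is in $\Z$, and $\Tr(z^2)>0$ for $z\ne0$.
\item A nonzero $z\in\BoxR(R)$ has $|z|\ge R^{-(k-1)}$, since its norm is a nonzero integer.
\end{itemize}

Let $b$ be a positive integer, $M=b^m$ and $H=b^{m+1}$. For a vector $v=(v_0,\dots,v_{m-1})$ put $\varphi(v)=\sum_jb^jv_j$. For each $y\in\BoxR(M)$, fix $s(y)\in\BoxR(O(b))^m$ with $\varphi(s(y))=2y$. To obtain it, expand in base $b$ the coordinates of $2y$ in a fixed integral basis.

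On the pairs $(y,x)\in\BoxR(M)\times\BoxR(H)^m$, the integer $\Tr(y)$ takes $O(M)$ values, and $\Tr(\varphi(x)-y^2)$ takes $O(M^2)$ values. Keep a largest class of pairs on which both are constant. It has $\Omega(M^{k-3}H^{km})$ members. For two distinct members, with $s=s(y)$ and $s'=s(y')$, let
\[
  E=x'-x-(y'-y)s+\beta M(s'-s)\ \in\BoxR(O(H))^m .
\]
By the choice of the class,
\[
  \Tr\varphi(E)=\Tr\bigl(y'^2-y^2-2y(y'-y)\bigr)+2\beta M\Tr(y'-y)=\Tr\bigl((y'-y)^2\bigr).
\]
So $E\ne0$ if $y\ne y'$. If $y=y'$, then $E=x'-x\ne0$ as well. Hence $\|E\|=\Omega(H^{-(k-1)})$.

Let $\Gamma$ consist of the triples $(y/M,\,x/H,\,s(y)/b)$. The left side of \eqref{eq:dev} is then $\|E\|/H\ge cH^{-k}$, for a constant $c>0$, and $|\Gamma|=\Omega(H^{k(m+m/(m+1)-\eta)})$. Take the largest $b$ with $cH^{-k}\ge\delta$. If there is none, a single triple suffices.
\end{proof}

The points that allow a short detour form an ellipsoid around the segment, and this ellipsoid narrows towards its tips. We exploit this by using the lemma at several scales, each in its own coordinates.

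\begin{lemma}\label{lem:segments}
For all sufficiently small $\eps$, the unit ball of $\R^d$ contains $N=\Theta(\eps^{-a})$ segments $p_iq_i$, each of length $\Omega(1)$, such that
\[
  |p_iz|+|zq_i|\ge|p_iq_i|+13\eps
\]
whenever $z$ is an endpoint of a segment other than $p_iq_i$.
\end{lemma}

\begin{proof}
\emph{Construction.} Write $\R^d=\R\times\R^{m_1}\times\dots\times\R^{m_J}$, with positive integers $m_j$ to be chosen later. For a small $\zeta>0$, let $g_j=\zeta^{1-2^{1-j}}$. Then $g_1=1$ and $g_{j+1}^2=\zeta g_j$. Let $\Gamma_j$ be given by Lemma~\ref{lem:gadget}, for $m_j$ and $\delta_j=Cg_{j+1}/g_j$, where $C$ is a large constant. Let $A$ bound all the slopes $\|s\|$, and let $T=4A+4$.

We create one segment for every way of choosing, for each $j\le J$,
\[
  (y_j,x_j,s_j)\in\Gamma_j,\qquad
  t_j\in T\Z^{m_j}\text{ with }\|t_j\|\le1/g_j,\qquad
  f_j\in\zeta\Z^{m_j}\text{ with }\|f_j\|\le g_{j+1}.
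\]
Note that $t_1=0$. Let $\sigma_1=s_1$. For $j\ge2$, let $\sigma_j$ be $s_j$ rounded to the lattice $(Tg_j/5)\Z^{m_j}$. With $\sigma=(\sigma_1,\dots,\sigma_J)$, the endpoints of the segment are
\[
  p=(Y,X)\quad\text{and}\quad q=p+5(1,\sigma),\qquad\text{where } Y=\sum_jg_jy_j\text{ and }X_j=g_j(x_j+t_j)+f_j .
\]
All the segments have length $\Theta(1)$, and lie in a ball of radius $O(1)$.

\emph{Detours.} Let $z=p'+\beta(1,\sigma')$, with $\beta\in\{0,5\}$, be an endpoint of another segment, whose data we mark by primes. The difference between $z$ and the point of the line $pq$ with the same first coordinate is $(0,E)$, where
\[
  E=X'-X-(Y'-Y)\sigma+\beta(\sigma'-\sigma).
\]
The distance $h$ from $z$ to this line is $\Omega(\|E\|)$. Also, $z$ is within distance $r=O(|Y'-Y|+\|E\|)$ of $p$ or of $q$, say of $p$. The length $|pz|$ exceeds the length of its projection on the line by at least $h^2/(2r)$. Therefore
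\begin{equation}\label{eq:excess}
  |pz|+|zq|-|pq|=\Omega\Bigl(\frac{\|E\|^2}{|Y'-Y|+\|E\|}\Bigr).
\end{equation}

If the two segments use the same triples, then $Y'=Y$ and $\|E\|=\|X'-X\|\ge\zeta$. So \eqref{eq:excess} is $\Omega(\zeta)$.

Otherwise, let $j$ be the first index at which the triples differ. Then $Y'-Y=g_j(y_j'-y_j)+O(g_{j+1})$. If $j=1$, the first block of $E$ is the vector in \eqref{eq:dev}, up to an error of $O(g_2)$. If $j\ge2$, then $g_j\|\sigma_j-s_j\|=O(g_j^2)=O(g_{j+1})$, and $\beta(\sigma_j'-\sigma_j)\in g_jT\Z^{m_j}$. So the $j$th block of $E$ is
\[
  g_j\bigl(x_j'-x_j-(y_j'-y_j)s_j+\tau\bigr)+O(g_{j+1})\qquad\text{for some }\tau\in T\Z^{m_j}.
\]
The vector $x_j'-x_j-(y_j'-y_j)s_j$ has norm between $\delta_j$ and $T/2$, so adding $\tau$ leaves its norm at least $\delta_j$.

In both cases $\|E\|\ge g_j\delta_j-O(g_{j+1})$, with a hidden constant that does not depend on $C$. For large $C$ this is at least $g_{j+1}$. As $|Y'-Y|=O(g_j)$, the bound \eqref{eq:excess} is $\Omega(g_{j+1}^2/g_j)=\Omega(\zeta)$.

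\emph{Counting.} Since $\delta_j=C\zeta^{2^{-j}}$, the number of segments is
\[
  \prod_{j\le J}\Omega\Bigl(\delta_j^{-m_j-\frac{m_j}{m_j+1}+\eta}\Bigl(\frac{g_{j+1}}{g_j\zeta}\Bigr)^{m_j}\Bigr)
  =\Omega\bigl(\zeta^{-(d-\kappa-\eta)}\bigr),
  \qquad\text{where }\kappa=\sum_{j\ge1}\frac{2^{-j}}{m_j+1},
\]
and $m_j=0$ for $j>J$. The choice $J=1$, $m_1=d-1$ gives $\kappa=\frac12+\frac1{2d}\le\frac34$. Alternatively, let $m_j=\lfloor(\sqrt2-1)(d-1)2^{-j/2}\rfloor$. These numbers sum to at most $d-1$, and we add the remainder to $m_1$. Then
\[
  \kappa\le\frac{\sum_{j\ge1}2^{-j/2}}{(\sqrt2-1)(d-1)}=\frac1{(\sqrt2-1)^2(d-1)}<\frac6{d-1}.
\]
Use the better of the two choices. Finally, scale the configuration into the unit ball, take $\zeta$ to be a large constant times $\eps$, and discard surplus segments.
\end{proof}

\subsubsection{Attacking the grid}

\begin{theorem}\label{thm:euclid}
Let $\eps$ be sufficiently small in terms of $d$ and $\eta$, let $\vt\le\eps^2$, and let $n\ge\vt^{-4d}$ be a $d$th power. Every $\vt$-reliable $(1+\eps)$-spanner of the grid $\{1,\dots,n^{1/d}\}^d$ has $\Omega(\eps^{-a}D(\vt)\,n\log n)$ edges.
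\end{theorem}

\begin{proof}
Take the $N$ segments of Lemma~\ref{lem:segments}. Let $\rho=C\vt/(N\eps^d)$, for a large constant $C$. As $d-1<a<d$ and $\vt\le\eps^2$, we have $\vt\le\rho\le\sqrt\vt$ for small $\eps$.

Fix a scale $\ell\ge\vt^{-2}$, and a ball $U$ of radius $16\ell$, with center $o$, inside the cube spanned by the grid. Place the segments by a random similarity
\[
  \psi(z)=o+\ell(t+\lambda Rz),
\]
where $t$ is uniform in the unit ball, $\lambda$ is uniform in $[1,2]$, and $R$ is a uniform rotation, all independent. For each endpoint $z$, choose a set $A(z)$ of $b=\Theta((\eps\ell)^d)$ grid points within distance $\eps\ell$ of $\psi(z)$. Here $b\ge\rho^{-2}$. The sets $A(z)$ are disjoint, because distinct endpoints are more than $6\eps$ apart. Let $e_i$ be the number of spanner edges between $A(p_i)$ and $A(q_i)$.

We claim that, for every $\psi$, at least half of the indices have $e_i>b\ln(1/\rho)/(32\rho)$. Suppose not. For each of the more than $N/2$ other indices, Lemma~\ref{lem:hole} gives sets $X_i\subseteq A(p_i)$ and $Y_i\subseteq A(q_i)$, of size at least $\rho b$, with no edge between them. Let $B$ consist of all grid points of $U$ outside these sets, so that $|B|=O(\ell^d)$.

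Let $L\le4\ell$ be the length of the $i$th placed segment. A $(1+\eps)$-path from $X_i$ to $Y_i$ has length at most $(1+\eps)(L+2\eps\ell)\le L+8\eps\ell$, so it stays in $U$. To avoid $B$, it must visit $A(z)$ for an endpoint $z$ of another segment. But then its length is at least $L+13\eps\ell-4\eps\ell$. So no such path survives, and $B^+$ contains $X_i$ or $Y_i$. It follows that
\[
  |B^+\setminus B|\ge N\rho b/2=\Omega(C\vt\ell^d)>\vt|B|
\]
for large $C$. This contradiction proves the claim, and so $\sum_ie_i=\Omega(Nb\rho^{-1}\log(1/\vt))$.

On the other hand, the pair $(\psi(p_i),\psi(q_i))$ has density $O(\ell^{-2d})$ in $\R^{2d}$. Indeed, the difference $\ell\lambda R(q_i-p_i)$ has density $O(\ell^{-d})$, and given $\lambda$ and $R$ the point $\psi(p_i)$ is uniform in a ball of radius $\ell$. So a fixed edge is counted in $e_i$ with probability $O(\eps^{2d})$. Only edges of length $\Theta(\ell)$ inside $U$ are ever counted. Taking expectations, the number of such edges is
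\[
  \Omega\bigl(\eps^{-2d}\,b\,\rho^{-1}\log(1/\vt)\bigr)=\Omega\bigl(\ell^d\,N\,D(\vt)\bigr).
\]

For $\ell\le n^{1/d}/64$, the cube contains $\Omega(n/\ell^d)$ disjoint balls $U$. Hence there are $\Omega(N D(\vt)\,n)$ edges of length $\Theta(\ell)$. Sum over the $\Omega(\log n)$ powers of two $\ell$ between $\vt^{-2}$ and $n^{1/d}/64$. Each edge is counted $O(1)$ times.
\end{proof}

\section{Conclusions}

For fixed doubling dimension $d$, and $n$ at least a suitable polynomial in $1/(\eps\vt)$, the optimal size of a $\vt$-reliable $(1+\eps)$-spanner is $\Theta(\eps^{-d}\vt^{-1}\log(2/\vt)\,n\log n)$. In $\R^d$, only the dependence on $\eps$ remains open. In the plane, for example, the best exponent of $1/\eps$ in Theorem~\ref{thm:main} lies between $5/4$ and $2$. Theorem~\ref{thm:euclid} assumes $\vt\le\eps^2$, so a smaller exponent may be possible for constant $\vt$. Our graphs are obtained by the probabilistic method, and it would be interesting to match the bound with an explicit construction.

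\end{document}
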